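\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,mathrsfs,hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Stwo}{\mathbb{S}^{2}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cF}{\mathcal{F}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Global Minimality of the Radial Hedgehog]
{Global Minimality of the Radial Hedgehog for Arbitrary Splay and Twist Constants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
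We ask when the radial hedgehog $x/|x|$ minimizes the Oseen--Frank energy in
the unit ball of $\R^3$ if the splay constant $k_1$ exceeds the twist constant
$k_2$. Global minimality was previously known only for $k_1/k_2$ close to one.
For all $k_1>k_2>0$, we prove that there is a finite threshold $K(k_1,k_2)$
such that the hedgehog is the unique minimizer when the bend constant satisfies
$k_3\ge K$, and is not a minimizer when $k_3<K$. The threshold is given by the
best constant in a nonlinear Hardy inequality for unit vector fields. It is
comparable to H\'elein's linear threshold $8(k_1-k_2)$ on every bounded range
of $k_1/k_2$, and it is at least a constant multiple of
$(k_1-k_2)\sqrt{k_1/k_2}$. Whenever it exceeds the linear threshold, the best
constant is attained. Each extremal is a nonhomogeneous energy minimizer in the
whole space that approaches the hedgehog at infinity. The exact value of $K$ is
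not determined.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The hedgehog problem and the linear benchmark}

Let $k=(k_1,k_2,k_3)$ be positive constants. The Oseen--Frank energy of a unit
vector field $n$ in $\Omega\subset\R^3$ is
\begin{equation}\label{eq:OF}
E_k(n;\Omega)=\int_\Omega
k_1(\dv n)^2+k_2(n\cdot\curl n)^2+k_3|n\times\curl n|^2\dd x .
\end{equation}
The three terms measure splay, twist and bend. We omit the saddle-splay term,
which depends only on the boundary values. Let $B$ be the unit ball, and put
\[
\omega(x)=\frac{x}{|x|},\qquad
\cA=\{n\in H^1(B;\Stwo):n=\omega\text{ on }\partial B\}.
\]
The radial hedgehog $\omega$ is a critical point for every $k$. The problem,
which goes back to H\'elein \cite{Helein}, is to decide when it minimizes
$E_k(\cdot\,;B)$ in $\cA$.

It does so when $k_1\le k_2$. When $k_1>k_2$, the second variation at $\omega$
is nonnegative exactly if
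\begin{equation}\label{eq:Helein}
k_3\ge8(k_1-k_2).
\end{equation}
Thus a large bend constant removes the linear instability, whatever the ratio
$k_1/k_2$. The question treated here is whether it also makes the hedgehog a
global minimizer.

\subsection{Related works}

Brezis, Coron and Lieb \cite{BCL} proved that $\omega$ minimizes the Dirichlet
energy, and Lin \cite{Lin} gave a proof by a null Lagrangian. H\'elein
\cite{Helein} observed that Lin's proof covers $k_1\le k_2$; see also Ou
\cite{Ou}. The necessity of \eqref{eq:Helein} is due to H\'elein. Its
sufficiency for linear stability is due to Cohen and Taylor \cite{CT}, with a
simpler proof by Kinderlehrer and Ou \cite{KO}. Alouges and Ghidaglia
\cite{AG} studied the problem numerically. A survey is given in
\cite[Section~6.1.1]{Ball}.

The closest result is the recent theorem of Bousquet and Lamy
\cite[Theorem~1.1]{BL}: there is $\delta_0\in(0,1/8]$ such that $\omega$ is the
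unique minimizer in $\cA$ if
\begin{equation}\label{eq:BL}
k_1\le k_2+\delta_0\min(k_2,k_3).
\end{equation}
They also show that $\delta_0=1/8$ is allowed among competitors that are
continuous away from the origin \cite[Theorem~1.2]{BL}. Both statements require
$k_1\le9k_2/8$, however large $k_3$ is. We know of no published minimality
result beyond that ratio.

Our point of view is related to the work of Shaimerdenov and Yessirkegenov
\cite{SY} on Maz'ya's Hardy inequality for planar curl-free fields. They write
the deficit relative to the radial benchmark as an exact identity, using a
nonlinear integration by parts supplied by the constraint. They then analyze a
singular limit in which one derivative is heavily penalized and the constraint
survives. They also stress that a nonperturbative angular test can break
symmetry where a local one does not. We take up this last observation, and our argument resembles the first two steps, with the constraint
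$|n|=1$, and with bend as the penalized derivative.

\subsection{Main contributions}

Our main result answers the question affirmatively. There is a finite, convex,
nonincreasing function $\kappa_*:(0,\infty)\to[8,\infty)$ such that, for all
$k_1>k_2>0$ and $k_3>0$,
\begin{equation}\label{eq:intro-main}
\omega\text{ minimizes }E_k\text{ in }\cA
\iff
k_3\ge K(k_1,k_2):=(k_1-k_2)\,\kappa_*\Bigl(\frac{k_2}{k_1-k_2}\Bigr).
\end{equation}
The minimizer is then unique. No restriction is placed on $k_1/k_2$ or on the
singularities of the competitors. In this notation, \eqref{eq:BL} gives the
finiteness of $\kappa_*(\mu)$ for $\mu\ge1/\delta_0$.

We next describe the transition. Either $K$ equals H\'elein's value, or the
constant $\kappa_*$ is attained. In the second case, at $k_3=K$, the hedgehog
coexists with a nonhomogeneous entire minimizer that has the same renormalized
energy. Finally, we prove
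\[
K(k_1,k_2)\ge c\,(k_1-k_2)\sqrt{k_1/k_2}.
\]
So the dependence on $k_1/k_2$ in \eqref{eq:intro-main} cannot be removed, and
the second case does occur.

\subsection{Strategy and organization}

The energy deficit has a single negative term, a Hardy integral of
$n-\omega_a$, where $\omega_a$ is the hedgehog centred at an arbitrary point
$a$. We choose $a$ to be the barycentre of the singularities and control the
Hardy integral by a degree argument on half-spaces. This gives compactness as
$k_3\to\infty$. A transport identity along $n$ prevents the Hardy integral from
escaping to infinity. The limit field has no bend, so its integral curves are
straight and twist is carried along them. Its behaviour at infinity then forces
the twist to vanish, and a twist-free field cannot have less splay than the
hedgehog.

Section~\ref{sec:prelim} states the auxiliary results, and
Section~\ref{sec:main} states the main theorems. All proofs are in
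Section~\ref{sec:proofs}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Admissible class and notation}

Unqualified integrals are over $\R^3$, and $\|\cdot\|$ is the norm of
$L^2(\R^3)$. The letters $c,C$ denote positive constants, which are absolute
unless stated otherwise. Let $\dot H^1$ be the completion of
$C_c^\infty(\R^3;\R^3)$ in the norm $\|\nabla w\|$. It consists of the fields
$w\in L^6$ with $\nabla w\in L^2$, and Hardy's inequality holds on it. Set
\[
\omega_a(x)=\omega(x-a),\qquad
\cW=\{n:\R^3\to\Stwo:\ n-\omega\in\dot H^1\}.
\]
Convergence in $\cW$ means convergence of $n-\omega$ in $\dot H^1$. Since
$\omega_a-\omega\in\dot H^1$, the class $\cW$ is invariant under translations
and dilations. We extend the elements of $\cA$ by $\omega$ outside $B$, so that
$\cA\subset\cW$.

Write $\nabla n=(\partial_jn_i)_{ij}$ and $P=I-n\otimes n$, and define
\begin{gather*}
S=\dv n,\qquad T=n\cdot\curl n,\qquad b=(n\cdot\nabla)n,\\
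M=(\nabla n)P,\qquad D=\tfrac12(M+M^{\mathsf T})-\tfrac12SP .
\end{gather*}
The tensor $D$ is the biaxial splay; see \cite{MA,Selinger}. The matrix $M$
maps $n^\perp$ to itself, and we denote its determinant there by $J$. On
$n^\perp$, it is the sum of $D$, of $S/2$ times the identity, and of $T/2$
times a quarter turn. Hence
\begin{equation}\label{eq:algebra}
\begin{gathered}
4J=S^2+T^2-2|D|^2,\qquad |M|^2=2J+2|D|^2,\\
2J=(\dv n)^2-\tr(\nabla n)^2,\qquad \curl n=Tn+n\times b .
\end{gathered}
\end{equation}
The third formula shows that $J$ is a null Lagrangian. For a hedgehog,
$T$, $D$ and $b$ vanish.

For $n\in\cW$, $a\in\R^3$ and $\mu,\kappa>0$, set
\begin{gather*}
\delta(n)=2\|D\|^2+\|b\|^2,\qquad
\cS(n)=2\|D\|^2-\|T\|^2,\\
U_a(n)=\frac12\int\frac{|n-\omega_a|^2}{|x-a|^2},\qquad
\cF_{\mu,\kappa}(n)=\cS(n)+2\mu\|D\|^2+\kappa\|b\|^2 .
\end{gather*}
Replacing $n(x)$ by $n(\lambda x)$ divides $\|D\|^2$, $\|T\|^2$, $\|b\|^2$ and
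$U_0$ by $\lambda$.

\begin{lemma}[Continuity and approximation]\label{lem:approx}
The maps $n\mapsto T,D,b$ take $\cW$ into $L^2$. They send strongly convergent
sequences to strongly convergent sequences, and weakly convergent sequences to
weakly convergent sequences. The dilates of the elements of $\cA$ are dense in
$\cW$.
\end{lemma}

\subsection{Exact deficit identities}

\begin{lemma}\label{lem:deficit}
Let $n\in\cW$, $a\in\R^3$ and $w=n-\omega_a$. Then
\begin{equation}\label{eq:deficit}
\delta(n)=\|\nabla w\|^2-4U_a(n),\qquad
\cS(n)=\|\dv w\|^2-4U_a(n).
\end{equation}
Let $k_1>k_2$, and put
\begin{equation}\label{eq:mu-kappa}
\mu=\frac{k_2}{k_1-k_2},\qquad \kappa=\frac{k_3}{k_1-k_2}.
\end{equation}
If $n,\tilde n\in\cW$ agree outside a ball $B'$, then
\begin{equation}\label{eq:local}
E_k(\tilde n;B')-E_k(n;B')
=(k_1-k_2)\bigl(\cF_{\mu,\kappa}(\tilde n)-\cF_{\mu,\kappa}(n)\bigr).
\end{equation}
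\end{lemma}

For $n\in\cA$ we have $\int_BJ=4\pi$. Therefore
$\delta(n)=\int_B|\nabla n|^2-8\pi$ is the Dirichlet deficit, and
$\cS(n)=\int_BS^2-16\pi$ is the splay deficit.

\subsection{Locating the centre}

We call $n\in\cA$ \emph{regular} if it is smooth in $\overline B$ outside a
finite set $\{a_i\}$. Regular maps are dense in $\cA$ for the $H^1$ norm, by the
theorem of Bethuel and Zheng \cite{BZ}. The degrees $d_i$ at the points $a_i$
have sum one.

\begin{lemma}[The barycentre]\label{lem:centre}
Let $n\in\cA$ be regular, and let $p=\sum_id_ia_i$. Then
\[
\sum_id_i|a_i-p|\le C\delta(n).
\]
\end{lemma}

\begin{prop}[Distance to the hedgehogs]\label{prop:rigidity}
For every $n\in\cW$ there is $a\in\R^3$ such that
\[
\|\nabla(n-\omega_a)\|^2\le C\delta(n).
\]
\end{prop}

With \eqref{eq:deficit}, this gives $\cS\ge-C\delta$, and hence minimality under
a condition of the form \eqref{eq:BL}. Proposition~\ref{prop:rigidity} should
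therefore be regarded as a quantitative form of \cite[Theorem~1.1]{BL}. We
include a proof because we need it in this form. To reach all ratios $k_1/k_2$,
the coefficient of $\|D\|^2$ in that lower bound must be made arbitrarily small.
This is the purpose of the next two lemmas.

\subsection{Transport along the director}

The first lemma is a Sobolev version of a classical fact from geometrical
optics, underlying the Malus--Dupin theorem: the twist flux is conserved along
a congruence of straight lines.

\begin{lemma}[Bend-free fields]\label{lem:bendfree}
If $n\in\cW$ and $b=0$, then $T=0$. In particular, $\cS(n)\ge0$.
\end{lemma}

\begin{lemma}[Loss at infinity]\label{lem:tail}
Let $n_j\rightharpoonup n$ in $\cW$, with bend vectors $b_j$ and $b$. Then
\[
\limsup_{j\to\infty}U_0(n_j)\le U_0(n)+2\limsup_{j\to\infty}\|b_j-b\|^2 .
\]
\end{lemma}

\subsection{Two families of test fields}

The first test is H\'elein's twisting perturbation \cite{Helein}, with an
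amplitude that varies slowly in $\log|x|$.

\begin{lemma}[Slow twist]\label{lem:twist}
If $\mu>0$ and $0<\kappa<8$, then $\cF_{\mu,\kappa}(n)<0$ for some $n\in\cW$.
\end{lemma}

The second test has finite amplitude. It inserts $N$ thin meridional layers, in
which the director points away from a second centre.

\begin{prop}[Layered fields]\label{prop:layers}
There are $c_0,C_1,N_0>0$ such that, for each integer $N\ge N_0$, some
$n\in\cW$ satisfies
\[
\cS(n)\le-c_0,\qquad \delta(n)\le C_1N^4,\qquad \|b\|^2\le C_1N^{-2}.
\]
\end{prop}

\section{Main results}\label{sec:main}

\subsection{The nonlinear Hardy inequality}

For $\mu>0$, define
\begin{equation}\label{eq:kappa}
\kappa_*(\mu)=\sup_{\substack{n\in\cW\\ \|b\|>0}}
\frac{-\cS(n)-2\mu\|D\|^2}{\|b\|^2}.
\end{equation}

\begin{thm}[Finiteness of the best constant]\label{thm:hardy}
For every $\mu>0$, one has $8\le\kappa_*(\mu)<\infty$. The function $\kappa_*$
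is convex and nonincreasing. For all $n\in\cW$ and $a\in\R^3$,
\begin{equation}\label{eq:hardy}
2\int\frac{|n-\omega_a|^2}{|x-a|^2}
\le\|\dv(n-\omega_a)\|^2+2\mu\|D\|^2+\kappa_*(\mu)\|b\|^2,
\end{equation}
and $\kappa_*(\mu)$ is the least constant with this property.
\end{thm}

\subsection{The minimality threshold}

\begin{thm}[Global minimality]\label{thm:main}
Let $k_1>k_2>0$ and $k_3>0$, and let $K=K(k_1,k_2)$ be the finite number defined
in \eqref{eq:intro-main}.
\begin{enumerate}
\item If $k_3\ge K$, then $\omega$ is the unique minimizer of $E_k(\cdot\,;B)$
in $\cA$.
\item If $k_3>K$, there is $c_k>0$ such that, for all $n\in\cA$,
\[
E_k(n;B)-E_k(\omega;B)\ge c_k\inf_{a\in\R^3}\|\nabla(n-\omega_a)\|^2 .
\]
\item If $k_3<K$, then every $H^1$ neighbourhood of $\omega$ in $\cA$ contains
a field of smaller energy.
\end{enumerate}
\end{thm}

Since $\kappa_*$ is nonincreasing, H\'elein's condition has the correct order
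on each bounded range of ratios.

\begin{cor}\label{cor:ratio}
If $\Lambda>1$ and $k_2<k_1\le\Lambda k_2$, then
\[
8(k_1-k_2)\le K(k_1,k_2)\le
\kappa_*\Bigl(\frac1{\Lambda-1}\Bigr)(k_1-k_2).
\]
\end{cor}

\subsection{Extremals at the threshold}

\begin{thm}[Attainment above the linear threshold]\label{thm:extremal}
Suppose that $\kappa_*(\mu)>8$. After translations and dilations, every
maximizing sequence for \eqref{eq:kappa} has a subsequence that converges
strongly in $\cW$ to a maximizer $n_*$.

Let $k_2/(k_1-k_2)=\mu$ and $k_3=K(k_1,k_2)$. Then $n_*$ minimizes $E_k$ in
every ball among fields with the same boundary values. It is not
zero-homogeneous about any point, and $n_*(\lambda\,\cdot)\to\omega$ in $\cW$
as $\lambda\to\infty$.
\end{thm}

\begin{rem}
This has no counterpart for the Dirichlet energy. By Almgren and Lieb
\cite{AL}, a nonconstant Dirichlet minimizer from $\R^3$ to $\Stwo$ is a
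hedgehog composed with an orthogonal map. The role of the strict inequality
$\kappa_*(\mu)>8$ is the familiar one from Brezis and Nirenberg \cite{BN}: it
excludes the remaining way of losing compactness.
\end{rem}

\subsection{Growth of the threshold}

\begin{thm}\label{thm:growth}
For all $\mu>0$, one has $\kappa_*(\mu)\ge c\sqrt{1+1/\mu}$. Equivalently,
\[
K(k_1,k_2)\ge c\,(k_1-k_2)\sqrt{k_1/k_2}.
\]
Consequently, the set of $\mu$ to which Theorem~\ref{thm:extremal} applies is an
interval $(0,\mu_*)$ with $0<\mu_*\le\infty$.
\end{thm}

\begin{rem}[Scope of the results]
The finiteness of $\kappa_*(\mu)$ is proved by compactness, so it comes with no
explicit upper bound. We do not determine $\mu_*$, and we do not prove that the
exponent $1/2$ in Theorem~\ref{thm:growth} is optimal.
\end{rem}

\section{Proofs}\label{sec:proofs}

Once a centre $a$ is fixed, we write $r=|x-a|$, $w=n-\omega_a$ and
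\[
y=\tfrac12|w|^2=1-n\cdot\omega_a=-w\cdot\omega_a .
\]
Thus $0\le y\le2$, $U_a=\int y/r^2$, and $|P\omega_a|^2=y(2-y)\le2y$. Unless
another centre is named, $a=0$. We fix smooth radial cutoffs
$0\le\chi_R\le1$, equal to one for $r\le R$ and to zero for $r\ge2R$, with
$|\nabla\chi_R|\le C/R$.

\subsection{Approximation and deficit identities}

\begin{proof}[Proof of Lemma~\ref{lem:approx}]
Each of $T,D,b$ has the form $L(n)\nabla n$, where $L$ is smooth and
$L(\omega)\nabla\omega=0$. It therefore equals
\[
L(n)\nabla w+\bigl(L(n)-L(\omega)\bigr)\nabla\omega,
\]
which is bounded by $C(|\nabla w|+|w|/r)$. Hardy's inequality and dominated
convergence give membership in $L^2$ and strong continuity. If
$n_j\rightharpoonup n$, then $L(n_j)\to L(n)$ boundedly and locally in measure,
which gives weak continuity.

For density we use the projection method of Hardt and Lin \cite{HL}. Put
$v=\omega+\chi_Rw$, so that $|v|\le1$. Let $\zeta$ be smooth, with values in
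$[0,1]$, equal to one on $[0,1/4]$ and to zero on $[1/2,\infty)$. For
$|z|<1/8$, set
\[
n_{R,z}=\frac{v-\zeta(|v|)z}{|v-\zeta(|v|)z|}.
\]
This field equals $n$ for $r\le R$ and $\omega$ for $r\ge2R$. Consider the
annulus in between. Where $|v|\ge1/2$, we have
$|\nabla(n_{R,z}-\omega)|\le C(|\nabla w|+|w|/r)$. Where $|v|<1/2$, we have
$|w|\ge1/2$, and the same bound holds with the extra factor $|v-z|^{-1}$. The
average of $|v-z|^{-2}$ over $z$ is bounded. Hence, for some $z$, the field
$n_{R,z}$ belongs to $\cW$ and
\[
\int_{R<r<2R}|\nabla(n_{R,z}-\omega)|^2
\le C\int_{R<r<2R}\Bigl(|\nabla w|^2+\frac{|w|^2}{r^2}\Bigr).
\]
The right-hand side tends to zero as $R\to\infty$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:deficit}]
Let $Q(A)=|A|^2+\tr A^2-(\tr A)^2$. By \eqref{eq:algebra},
$Q(\nabla n)=2|D|^2+|b|^2$. Since
$\nabla\omega_a=(I-\omega_a\otimes\omega_a)/r$ and $Q(\nabla\omega_a)=0$,
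expansion gives
\[
Q(\nabla n)=Q(\nabla w)-\frac4r\,\omega_a\cdot\partial_rw
=Q(\nabla w)+\frac4r\,\partial_ry .
\]
For every $w\in\dot H^1$, density of test functions yields
\begin{equation}\label{eq:radial-ibp}
\int Q(\nabla w)=\|\nabla w\|^2,\qquad
\int\frac{\partial_ry}{r}=-\int\frac y{r^2}.
\end{equation}
This proves the first identity in \eqref{eq:deficit}. The second follows from
it, because
\[
\|\nabla w\|^2=\|\dv w\|^2+\|\curl w\|^2=\|\dv w\|^2+\|T\|^2+\|b\|^2 .
\]
Finally, by \eqref{eq:algebra}, the integrand of $(k_1-k_2)\cF_{\mu,\kappa}$ is
\[
k_1S^2+k_2T^2+k_3|b|^2-4k_1J .
\]
The integral of $J$ over $B'$ depends only on the boundary values, and
\eqref{eq:local} follows.
\end{proof}

\subsection{The centre and the distance to the hedgehogs}

For a regular field we use the Jacobian vector of \cite{BCL},
\[
V=(n\cdot\partial_2n\times\partial_3n,\
n\cdot\partial_3n\times\partial_1n,\
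n\cdot\partial_1n\times\partial_2n).
\]
It represents the pullback of the area form of $\Stwo$. Hence, for every
$\phi\in C^\infty(\Stwo)$,
\begin{equation}\label{eq:divV}
\dv\bigl(\phi(n)V\bigr)=\Bigl(\int_{\Stwo}\phi\Bigr)\sum_id_i\delta_{a_i}.
\end{equation}
Computing in a positive orthonormal frame whose third vector is $n$, we find
\begin{equation}\label{eq:V}
V=Jn-M^\sharp b,\qquad M^\sharp=SP-M .
\end{equation}
Here $M^\sharp b\perp n$ and $|M^\sharp b|\le|M||b|$.

\begin{proof}[Proof of Lemma~\ref{lem:centre}]
Write $\mathfrak e=2|D|^2+|b|^2$ and $\delta=\delta(n)$. For a set $X$, put
$\deg X=\sum_{a_i\in X}d_i$.

\medskip\noindent
\emph{Step 1. Degrees of unbounded polyhedra.}
If $\nu$ is a unit vector and $n\cdot\nu\ge1/4$, then \eqref{eq:algebra} and
\eqref{eq:V} give
\begin{equation}\label{eq:flux}
V\cdot\nu\ge\tfrac18|M|^2-|D|^2-|M||b|\ge-2\mathfrak e .
\end{equation}
Let $X$ be an intersection of one, two or three open half-spaces, whose boundary
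planes $\Pi_l$ contain no $a_i$. Call $X$ \emph{admissible} if its outer normals
$\nu_l$ satisfy $\nu_l\cdot\nu_*\ge1/2$ for some unit vector $\nu_*$.

Choose $0\le\phi\le C_0$, with integral one and with support within distance
$1/4$ of $\nu_*$. Here $C_0$ is absolute. On the support of $\phi(n)$ we have
$n\cdot\nu_l\ge1/4$ for all $l$. Far from the origin, $n=\omega$, and
$\omega\cdot\nu_l<1/4$ in $X$. Thus $\phi(n)$ vanishes in $X$ outside a large
ball. The divergence theorem, \eqref{eq:divV} and \eqref{eq:flux} give
\begin{equation}\label{eq:degX}
\deg X\ge-2C_0\sum_l\int_{\Pi_l}\mathfrak e
\qquad\text{for admissible }X .
\end{equation}

\medskip\noindent
\emph{Step 2. Three families of planes.}
Fix a unit vector $\nu_1$, and complete it to unit vectors with
$\nu_1+\nu_2+\nu_3=0$. Define
\[
H_l(t)=\{x\cdot\nu_l<t\},\qquad F_l(t)=\deg H_l(t),\qquad
g_l(t)=\int_{\partial H_l(t)}\mathfrak e .
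\]
Then $\int_\R g_l=\delta$. Applying \eqref{eq:degX} to both sides of the plane
gives, for almost every $t$,
\begin{equation}\label{eq:Fbound}
-2C_0g_l(t)\le F_l(t)\le1+2C_0g_l(t).
\end{equation}
Call $t$ \emph{good for $l$} if the plane contains no $a_i$ and
$g_l(t)<1/(6C_0)$. The set $Z_l$ of the other values has measure at most
$6C_0\delta$. Since degrees are integers, $F_l(t)\in\{0,1\}$ for good $t$.

Let $t_l$ be good for $l$, write $H_l=H_l(t_l)$, and let $H_l'$ be the opposite
open half-space. The normals meet at $120^\circ$. Hence the four quadrants cut
out by any two of the planes are admissible, and so are
$H_1\cap H_2'\cap H_3'$ and $H_1'\cap H_2\cap H_3$. By \eqref{eq:degX} and
integrality, all these sets have nonnegative degree.

We claim that
\begin{equation}\label{eq:helly}
F_1(t_1)=F_2(t_2)=F_3(t_3)=1\quad\Longrightarrow\quad t_1+t_2+t_3>0 .
\end{equation}
Indeed, $\deg H_1'=0$, so both quadrants $H_1'\cap H_2$ and $H_1'\cap H_2'$ have
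degree zero. Therefore $\deg(H_1\cap H_2)=1$, and likewise
$\deg(H_1\cap H_3)=1$. If $t_1+t_2+t_3\le0$, these two subsets of $H_1$ are
disjoint. The rest of $H_1$ has degree $\deg(H_1\cap H_2'\cap H_3')\ge0$. This
gives $\deg H_1\ge2$, a contradiction. Exchanging $H_l$ and $H_l'$ shows in the
same way that $t_1+t_2+t_3<0$ if all three $F_l(t_l)$ vanish.

\medskip\noindent
\emph{Step 3. Each $F_l$ is close to a step function.}
Taking only values of $t$ that are good for $l$, set
\[
\alpha_l=\inf\{t:F_l(t)=1\},\qquad \beta_l=\sup\{t:F_l(t)=0\}.
\]
These numbers are finite. Step~2 gives $\sum\alpha_l\ge0\ge\sum\beta_l$. If
$\beta_l<\alpha_l$, the interval between them contains no good value, so
$\alpha_l-\beta_l\le|Z_l|$ in all cases. Consequently,
\[
\beta_1-\alpha_1\le(\alpha_2-\beta_2)+(\alpha_3-\beta_3)\le12C_0\delta .
\]
For good $t\notin[\alpha_1,\beta_1]$ with $t\ne\alpha_1$, we have
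$F_1(t)=\mathbf 1_{t>\alpha_1}$. Using \eqref{eq:Fbound} on $Z_1$, we obtain
\[
\int_\R|F_1(t)-\mathbf 1_{t>\alpha_1}|\dd t\le C\delta .
\]
Hence every $1$-Lipschitz function $\xi$ satisfies
\[
\Bigl|\sum_id_i\,\xi(\nu_1\cdot a_i)-\xi(\alpha_1)\Bigr|
=\Bigl|\int_\R\xi'(t)\bigl(\mathbf 1_{t>\alpha_1}-F_1(t)\bigr)\dd t\Bigr|
\le C\delta .
\]
The choice $\xi(t)=t$ gives $|\nu_1\cdot p-\alpha_1|\le C\delta$. The choice
$\xi(t)=|t-\nu_1\cdot p|$ then gives
$\sum_id_i|\nu_1\cdot(a_i-p)|\le C\delta$. Finally, we average over
$\nu_1\in\Stwo$, using that the mean of $|\nu_1\cdot x|$ is $|x|/2$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:rigidity}]
Suppose first that $n\in\cA$ is regular, and take the centre $a=p$. Put
$u=\sum_id_i|a_i-p|$. As $R\to\infty$,
\[
\int_{B_R(p)}J=\int_{B_R(p)}|x|^{-2}=4\pi R+o(1).
\]
Since $\omega_p=\nabla r$, formula \eqref{eq:divV} gives
$\int_{B_R(p)}\omega_p\cdot V=4\pi R-4\pi u$ for large $R$. Subtracting and
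using \eqref{eq:V}, we get
\[
\int yJ=4\pi u-\int\omega_p\cdot M^\sharp b .
\]
Let $\Gamma=\int y|M|^2$, which is finite. By \eqref{eq:algebra} and
$|P\omega_p|^2\le2y$,
\[
\Gamma=2\int yJ+2\int y|D|^2
\le8\pi u+2\sqrt{2\Gamma}\,\|b\|+4\|D\|^2 .
\]
Lemma~\ref{lem:centre} therefore gives $\Gamma\le C\delta(n)$.

Next, $\partial_rn=(n\cdot\omega_p)b+M\omega_p$, and so
\[
|\partial_ry|=|\omega_p\cdot\partial_rn|\le\sqrt{2y}\,|b|+2y|M| .
\]
By \eqref{eq:radial-ibp} and the Cauchy--Schwarz inequality,
\[
U_p\le\sqrt{2U_p}\,\bigl(\|b\|+\sqrt{2\Gamma}\bigr).
\]
Thus $U_p\le C\delta(n)$, and \eqref{eq:deficit} gives the required estimate.

The estimate is invariant under dilation. For general $n\in\cW$, take dilates
$n_j\to n$ of regular fields, with centres $p_j$. By scaling,
$\|\nabla(\omega_{p_j}-\omega)\|^2$ is a positive constant times $|p_j|$. Hence
the $p_j$ are bounded. Along a subsequence they converge, and
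Lemma~\ref{lem:approx} allows us to pass to the limit.
\end{proof}

\subsection{The transport lemmas}

\begin{proof}[Proof of Lemma~\ref{lem:bendfree}]
Let $\Phi\in C_c^\infty(\R^3)$, and put $\Phi_t(x)=\Phi(x-tn(x))$. This function
lies in $H^1$ and has compact support. Since $b=0$,
\[
n\cdot\nabla\Phi_t=n\cdot(\nabla\Phi)(x-tn)=-\partial_t\Phi_t,
\qquad \curl n=Tn .
\]
Therefore
\[
\frac{\mathrm d}{\mathrm dt}\int T\Phi_t=-\int\curl n\cdot\nabla\Phi_t=0 .
\]
Let $\supp\Phi\subset B_L(0)$ and $t<-L$. If $\Phi_t(x)\ne0$, then $x=z+tn(x)$
with $|z|<L$. Thus $|x|>|t|-L$ and $n(x)\cdot x<0$, so that $|w(x)|>1$. Since
$w\in L^6$, the measure of the set of such $x$ tends to zero as $t\to-\infty$.
As $T\in L^2$, it follows that
\[
\int T\Phi=\lim_{t\to-\infty}\int T\Phi_t=0 .
\]
Hence $T=0$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:tail}]
For any $n\in\cW$, we have $n\cdot\nabla y=w\cdot b-y(2-y)/r$ and
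$\dv n=2/r+\dv w$. Consequently,
\[
\frac y{r^2}
=\frac{w\cdot b}{r}+\frac{y\dv w}{r}+\frac{2y^2}{r^2}
-\dv\Bigl(\frac{yn}{r}\Bigr).
\]
Multiply by $1-\chi_R$ and integrate. There is no contribution from infinity,
because $y/r^2$ is integrable. Put
\[
X=\int(1-\chi_R)\frac y{r^2},\qquad
Y=\int_{r>R}\frac{y^2}{r^2}
\le\frac CR\|w\|_{L^6}^4 ,
\]
where the last bound is H\"older's inequality. We obtain
\[
X\le\sqrt{2X}\,\|b\|_{L^2(r>R)}+\|\dv w\|\sqrt Y+2Y
+C\int_{R<r<2R}\frac y{r^2}.
\]
The first term on the right is at most $X/2+\|b\|^2_{L^2(r>R)}$.

Apply this to $n_j$. With $C'$ depending on $\sup_j\|\nabla w_j\|$, and for
$R\ge1$,
\[
\int(1-\chi_R)\frac{y_j}{r^2}
\le2\bigl(\|b_j-b\|+\|b\|_{L^2(r>R)}\bigr)^2
+\frac{C'}{\sqrt R}+C\int_{R<r<2R}\frac{y_j}{r^2}.
\]
On bounded sets, $y_j/r^2\to y/r^2$ in $L^1$ by dominated convergence. Add
$\int\chi_Ry_j/r^2$ to both sides, let $j\to\infty$, and then let
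$R\to\infty$.
\end{proof}

\subsection{The test fields}

\begin{proof}[Proof of Lemma~\ref{lem:twist}]
Let $g\in C_c^\infty((0,\infty))$ and $v=g(r)\,e_3\times\omega$, and let $n$ be
the normalization of $\omega+\varepsilon v$. Then
$n=\omega+\varepsilon v+O(\varepsilon^2)$ in $C^1$, with error supported in a
fixed annulus. On each sphere, $v$ is an infinitesimal rotation. Hence
$\dv v=0$, and the tangential part of $\nabla v$ is antisymmetric. Moreover,
$P(\nabla\omega)P=P/r+O(\varepsilon^2)$. It follows that
\[
\dv w=O(\varepsilon^2),\qquad D=O(\varepsilon^2),\qquad
b=\varepsilon\Bigl(g'+\frac gr\Bigr)e_3\times\omega+O(\varepsilon^2).
\]
Write $g(r)=r^{-1/2}\gamma(\log r)$. By \eqref{eq:deficit},
\[
\cF_{\mu,\kappa}(n)
=\frac{8\pi}3\varepsilon^2\int_\R
\Bigl[\kappa(\gamma')^2+\Bigl(\frac\kappa4-2\Bigr)\gamma^2\Bigr]\dd t
+O(\varepsilon^3).
\]
For $\kappa<8$, the integral is negative when $\gamma$ is a sufficiently
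stretched copy of a fixed nonzero test function.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:layers}]
Use cylindrical coordinates $(\varrho,\varphi,z)$, and write $q=(\varrho,z)$.
Functions of $q$ are identified with axisymmetric functions on $\R^3$. Put
\[
s=|x+e_3|,\qquad \hat\omega=\frac{x+e_3}{s}.
\]
Let $\beta_0$ and $\beta_1$ be the angles that $\omega$ and $\hat\omega$ make
with $e_3$. Constants below are independent of $N\ge2$ and of a parameter
$t\in(0,1/4]$.

\medskip\noindent
\emph{Step 1. The layer fraction.}
Choose $0\ne g\in C_c^\infty((\pi/6,\pi/3))$ with $0\le g\le1$. Choose a smooth
$\xi:[0,\infty)\to[0,1]$ that vanishes near zero and equals one for large $s$.
After a dilation, we may assume that $\int_0^\infty(\xi')^2s^2\dd s\le1/4$. Set
\[
\theta=t\,g(\beta_1)^2\xi(s)^2 .
\]
Let $\zeta=\zeta_1(\beta_1)\zeta_2(s)$ be a smooth cutoff equal to one near
$\supp\theta$. Here $\zeta_1\in C_c^\infty((0,\pi))$, while $\zeta_2$ vanishes
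near zero and equals one for large $s$. On $\Omega=\supp\zeta$, the functions
$\varrho,r,s$ are comparable and bounded below. In particular,
$\int_\Omega r^{-4}<\infty$.

\medskip\noindent
\emph{Step 2. The field.}
Take smooth $1$-periodic functions $p_0,p_1\ge0$ and $\lambda\in[0,1]$ of a
variable $\eta$. Require that $p_0$ and $p_1$ have mean one, that $\lambda=0$ on
$\supp p_0$, and that $\lambda=1$ on $\supp p_1$. With $h=N^{-2}$, define
\begin{gather*}
\beta=\beta_0+\lambda\zeta(\beta_1-\beta_0),\qquad
m=\sin\beta\,e_\varrho+\cos\beta\,e_3,\\
f=h+\theta p_1+(1-h-\theta)p_0,\qquad
\Psi(q,\eta)=\int_0^\eta f(q,\eta')\dd\eta',\\
\tau=\frac{2\pi\varrho}{N}\,m\cdot\nabla_q\Psi .
\end{gather*}
Then $h\le f\le C$ and $\Psi(q,\eta+1)=\Psi(q,\eta)+1$. Moreover,
$\nabla_q\Psi=\nabla\theta\int_0^\eta(p_1-p_0)$ is periodic in $\eta$. The
equation
\begin{equation}\label{eq:phase}
\Psi(q,\eta)=\frac{N\varphi}{2\pi}
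\end{equation}
defines a smooth function $\eta(x)$, modulo $N$, off the axis. Substituting it,
set
\[
v=m+\tau e_\varphi,\qquad n=v/|v| .
\]
Outside $\Omega$ we have $n=\omega$, so $n$ is smooth away from the origin.

Differentiating \eqref{eq:phase} along $v$ gives $v\cdot\nabla\eta=0$; this is
the reason for the choice of $\tau$. In the coordinates $(q,\eta)$, the field
$v$ therefore has components $(m,0)$, and the volume element is
$(2\pi/N)\varrho f\dd q\dd\eta$. From now on, derivatives of
$m,\beta,f,\tau$ are taken in $q$ at fixed $\eta$. Writing
$\langle\cdot\rangle$ for the mean in $\eta$, we obtain
\begin{equation}\label{eq:layer-calculus}
\int F(q,\eta(x))\dd x=\int\langle fF\rangle\dd x,\qquad
\dv v=\dv m+\frac{(p_1-p_0)\,m\cdot\nabla\theta}{f}
\end{equation}
for periodic $F$. Here $\dv m$ is the three-dimensional divergence at fixed
$\eta$.

On $\Omega$ we have $\beta_1-\beta_0=O(r^{-1})$. Also
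$\omega\cdot\nabla\beta_0=0$, and $\hat\omega\cdot\nabla\theta=\partial_s\theta$
has compact support. Hence
\begin{equation}\label{eq:symbols}
\begin{gathered}
m-\omega=O(r^{-1}),\qquad \tau=O(N^{-1}r^{-1}),\\
m\cdot\nabla\beta=O(r^{-2}),\qquad m\cdot\nabla\theta=O(r^{-2}).
\end{gathered}
\end{equation}
These bounds persist under $\eta$-derivatives, and each $q$-derivative gains a
factor $r^{-1}$.

\medskip\noindent
\emph{Step 3. The gradient and the bend.}
By \eqref{eq:phase}, $|\nabla\eta|\le CN/(rf)$ on $\Omega$. Thus
$|n-\omega|\le C/r$ and $|\nabla(n-\omega)|\le CN/(fr^2)$ there. It follows that
$n\in\cW$ and
\[
\delta(n)\le\|\nabla(n-\omega)\|^2
\le CN^2\int_\Omega\frac{\langle1/f\rangle}{r^4}\le CN^4 .
\]
With $m^\perp=\cos\beta\,e_\varrho-\sin\beta\,e_3$, we compute
\[
(v\cdot\nabla)v=(m\cdot\nabla\beta)\,m^\perp
+\Bigl(m\cdot\nabla\tau+\frac{\tau\sin\beta}{\varrho}\Bigr)e_\varphi
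-\frac{\tau^2}{\varrho}\,e_\varrho .
\]
Since $|v|\ge1$, this gives $|b|\le|m\cdot\nabla\beta|+CN^{-1}r^{-2}$ on
$\Omega$. If $f(q,\eta)\ne h$, then $m(\cdot,\eta)$ coincides near $q$ with
$\omega$ or with $\hat\omega$, and $m\cdot\nabla\beta=0$. Therefore
\[
\|b\|^2\le C(h+N^{-2})\int_\Omega r^{-4}\le CN^{-2}.
\]

\medskip\noindent
\emph{Step 4. The splay.}
On $\supp p_0$ we have $m=\omega$ and $f\ge p_0/2$. Where $p_1\theta>0$, we have
$m=\hat\omega$ and $f\ge\theta p_1$. Where $\theta=0$, its gradient vanishes.
Hence
\begin{equation}\label{eq:fisher}
\Bigl\langle\frac{(p_1-p_0)^2(m\cdot\nabla\theta)^2}{f}\Bigr\rangle
\le2(\partial_r\theta)^2+4t\,g^2(\xi')^2 ,
\end{equation}
since $(\partial_s\theta)^2/\theta=4tg^2(\xi')^2$. Together with
\eqref{eq:layer-calculus} and \eqref{eq:symbols}, this shows that
$\|\dv v-2/r\|\le C$.

Next, $\dv n=|v|^{-1}\dv v-|v|^{-3}\tau\,m\cdot\nabla\tau$, and
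$|n\cdot\omega-m\cdot\omega|\le\tau^2$. So \eqref{eq:deficit} and
\eqref{eq:symbols} give
\begin{equation}\label{eq:Sv}
\cS(n)=\int\Bigl[\Bigl(\dv v-\frac2r\Bigr)^2
-\frac{4(1-m\cdot\omega)}{r^2}\Bigr]+O(N^{-2}).
\end{equation}
Let $G=(\dv m-2/r)^2-4(1-m\cdot\omega)/r^2$. This function is $O(r^{-4})$ on
$\Omega$. It vanishes outside $\Omega$ and on $\supp p_0$. Where $p_1\theta>0$,
it equals
\[
\hat G=\Bigl(\frac2s-\frac2r\Bigr)^2-\frac{4(1-\hat\omega\cdot\omega)}{r^2}
=4\dv\Bigl[\Bigl(\frac1s-\frac1r\Bigr)\hat\omega\Bigr].
\]
Thus $fG=hG+\theta p_1\hat G$. Expanding \eqref{eq:Sv} by
\eqref{eq:layer-calculus}, and using \eqref{eq:fisher}, we get
\[
\cS(n)\le\int\Bigl[\theta\hat G
+4\Bigl(\frac1s-\frac1r\Bigr)\partial_s\theta+4tg^2(\xi')^2\Bigr]
+Ct^2+CN^{-2}.
\]
The first two terms in the bracket sum to
$4\dv[\theta(s^{-1}-r^{-1})\hat\omega]$. Since $r^2=s^2-2s\cos\beta_1+1$, we
have $s^2(s^{-1}-r^{-1})\to-\cos\beta_1$ as $s\to\infty$. By the divergence
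theorem, the integral equals
\[
4t\int_{\Stwo}g(\beta_1)^2
\Bigl(\int_0^\infty(\xi')^2s^2\dd s-\cos\beta_1\Bigr)\dd\hat\omega
\le-t\int_{\Stwo}g(\beta_1)^2\dd\hat\omega ,
\]
because $\cos\beta_1\ge1/2$ on the support of $g$. Therefore
$\cS(n)\le-ct+Ct^2+CN^{-2}$. Fix $t$ small, and then take $N_0$ large.
\end{proof}

\subsection{The Hardy inequality and the threshold}

\begin{proof}[Proof of Theorem~\ref{thm:hardy}]
Lemma~\ref{lem:twist} gives $\kappa_*(\mu)\ge8$. Suppose that
$\kappa_*(\mu)=\infty$. Then there are $n_j\in\cW$ with $\|b_j\|>0$ and
\begin{equation}\label{eq:contra}
\cS(n_j)+2\mu\|D_j\|^2+j\|b_j\|^2<0 .
\end{equation}
After a dilation, $\delta(n_j)=1$. After a translation,
Proposition~\ref{prop:rigidity} gives $\|\nabla(n_j-\omega)\|\le C$. Passing to
a subsequence, we may assume that $n_j\rightharpoonup n\in\cW$.

By \eqref{eq:deficit}, $\cS(n_j)\ge-4U_0(n_j)\ge-C$. Hence \eqref{eq:contra}
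implies $\|b_j\|\to0$, and so $2\|D_j\|^2\to1$ and
$\limsup\cS(n_j)\le-\mu$. The limit $n$ has $b=0$ by Lemma~\ref{lem:approx}, and
Lemma~\ref{lem:tail} gives $\limsup U_0(n_j)\le U_0(n)$. Weak lower
semicontinuity now yields
\[
\cS(n)=\|\dv(n-\omega)\|^2-4U_0(n)\le\liminf_{j\to\infty}\cS(n_j)\le-\mu<0 .
\]
This contradicts Lemma~\ref{lem:bendfree}. Thus $\kappa_*(\mu)<\infty$.

As a supremum of nonincreasing affine functions, $\kappa_*$ is convex and
nonincreasing. By \eqref{eq:kappa}, and by Lemma~\ref{lem:bendfree} for the
fields with $b=0$,
\begin{equation}\label{eq:iff}
\cF_{\mu,\kappa}\ge0\text{ on }\cW\iff\kappa\ge\kappa_*(\mu).
\end{equation}
In view of \eqref{eq:deficit}, this is \eqref{eq:hardy} together with its
optimality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Define $\mu$ and $\kappa$ by \eqref{eq:mu-kappa}. For $n\in\cA$, formula
\eqref{eq:local} reads
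\[
E_k(n;B)-E_k(\omega;B)=(k_1-k_2)\,\cF_{\mu,\kappa}(n).
\]

(1) If $k_3\ge K$, then $\omega$ is a minimizer by \eqref{eq:iff}. Let $n$ be
another minimizer. Then $\cF_{\mu,\kappa}(n)=0$. By \eqref{eq:iff} and
\eqref{eq:local}, the extension of $n$ minimizes $E_k$ in $B_2(0)$ for its own
boundary values.

We now use the theorem of Hardt, Kinderlehrer and Lin \cite{HKL}: for
$k_1,k_2,k_3>0$, an $H^1$ minimizer is real analytic outside a relatively closed
set $Z$ of one-dimensional Hausdorff measure zero. The set
$B_2(0)\setminus(Z\cup\{0\})$ is connected, and $n=\omega$ for $1<|x|<2$. Hence
$n=\omega$.

(2) A finite convex function on $(0,\infty)$ is continuous. If
$\kappa>\kappa_*(\mu)$, we may therefore choose $0<\mu'<\mu$ with
$\kappa>\kappa_*(\mu')$. By \eqref{eq:iff},
\[
\cF_{\mu,\kappa}(n)\ge2(\mu-\mu')\|D\|^2+\bigl(\kappa-\kappa_*(\mu')\bigr)\|b\|^2 .
\]
The right-hand side is at least a positive multiple of $\delta(n)$, and
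Proposition~\ref{prop:rigidity} applies.

(3) If $\kappa<\kappa_*(\mu)$, then $\cF_{\mu,\kappa}$ takes a negative value on
$\cW$. By Lemma~\ref{lem:approx} and dilation, it takes a negative value at some
$n\in\cA$. For $\lambda\ge1$, the fields $n(\lambda\,\cdot)$ belong to $\cA$ and
have less energy than $\omega$. They converge to $\omega$ in $H^1(B)$ as
$\lambda\to\infty$.
\end{proof}

\subsection{Extremals and growth of the threshold}

\begin{proof}[Proof of Theorem~\ref{thm:extremal}]
Put $\kappa=\kappa_*(\mu)$, and let $n_j$ be a maximizing sequence. Dilate so
that $\|b_j\|=1$. Then $\cF_{\mu,\kappa}(n_j)\to0$. Applying \eqref{eq:iff} with
$\mu/2$ in place of $\mu$ gives
\[
\mu\|D_j\|^2\le\kappa_*(\mu/2)-\kappa+o(1).
\]
Thus $\delta(n_j)$ is bounded. By Proposition~\ref{prop:rigidity}, after
translations and passage to a subsequence, $n_j\rightharpoonup n_*$ in $\cW$.

Write $w_j=n_j-\omega$ and $w_*=n_*-\omega$. We may assume that the limits
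\begin{gather*}
\ell_1=\lim\|\dv(w_j-w_*)\|^2,\qquad
\ell_2=\lim\|D_j-D_*\|^2,\\
\ell_3=\lim\|b_j-b_*\|^2
\end{gather*}
exist. By \eqref{eq:deficit},
\[
\cF_{\mu,\kappa}(n_j)=\|\dv w_j\|^2+2\mu\|D_j\|^2+\kappa\|b_j\|^2-4U_0(n_j).
\]
Weak convergence and Lemma~\ref{lem:tail} therefore give
\[
0\ge\cF_{\mu,\kappa}(n_*)+\ell_1+2\mu\ell_2+(\kappa-8)\ell_3 .
\]
Every term on the right is nonnegative, so all of them vanish. Since
$\kappa>8$, we get $\ell_3=0$. Hence $\|b_*\|=1$, and $n_*$ is a maximizer.

Lemma~\ref{lem:tail} and Fatou's lemma now give $U_0(n_j)\to U_0(n_*)$. Also
$\delta(n_j)\to\delta(n_*)$. By \eqref{eq:deficit},
$\|\nabla w_j\|\to\|\nabla w_*\|$, so the convergence is strong.

The field $n_*$ minimizes $\cF_{\mu,\kappa}$ on $\cW$. By \eqref{eq:local}, it
minimizes $E_k$ in every ball. Scaling shows that a field which is
zero-homogeneous about some point cannot have $0<\|b\|<\infty$. Finally,
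\[
\|\nabla(n_*(\lambda\,\cdot)-\omega)\|^2=\lambda^{-1}\|\nabla w_*\|^2
\longrightarrow0 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:growth}]
For small $\mu$, let $N\ge N_0$ be the largest integer with
$\mu C_1N^4\le c_0/2$. The field of Proposition~\ref{prop:layers} has
$\|b\|>0$, by Lemma~\ref{lem:bendfree}. It also satisfies
$-\cS(n)-2\mu\|D\|^2\ge c_0/2$. Therefore
\[
\kappa_*(\mu)\ge\frac{c_0N^2}{2C_1}\ge c\,\mu^{-1/2}.
\]
For the remaining values of $\mu$, use $\kappa_*(\mu)\ge8$. The bound for $K$
follows from $1+1/\mu=k_1/k_2$. The last assertion follows from the continuity
and monotonicity of $\kappa_*$.
\end{proof}

\end{document}
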